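\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LLL}{\mathcal L}
\newcommand{\PPP}{\mathcal P}
\newcommand{\VVV}{\mathcal V}
\newcommand{\XXX}{\mathcal X}
\newcommand{\YYY}{\mathcal Y}
\newcommand{\Roots}{\mathcal R}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\Alt}{\mathfrak A}
\newcommand{\Cyc}{\mathfrak C}
\newcommand{\Dih}{\mathfrak D}
\newcommand{\OG}{\mathrm O}
\newcommand{\Aut}{\operatorname{Aut}}
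\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\intf}[1]{\langle #1\rangle}
\newcommand{\Iev}{I_{\mathrm{ev}}}

\begin{document}

\title[Elliptic modular surface of level $4$ at every prime]
{The elliptic modular surface of level $4$\\ and its reduction modulo every prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shimada determined the automorphism group of one smooth model of the elliptic modular surface of level $4$ in residue characteristic $3$. We treat every residue characteristic $p$ and study the dependence on the model. For odd $p$, the smooth projective model is unique up to isomorphism. All automorphisms extend to it unless $p=3$ or $7$; at these two primes the extendable ones form a subgroup of infinite index, for which we give generators.

For $p=2$, no smooth proper model is projective, and the automorphism group of every such model is a subgroup of $\mathfrak A_5$ or $\mathfrak S_4$. Exactly $9576$ of these models have a nef cone of full dimension. We obtain their automorphism groups from the Petersen graph.
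\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\XXX$ be a smooth proper family of $K3$ surfaces over a discrete valuation ring. An automorphism of the generic fiber is a birational self-map of $\XXX$, which need not be regular. Thus $\Aut(\XXX)$ is a subgroup of the automorphism group of the generic fiber, and it may depend both on the residue characteristic and on the model. Shimada~\cite{Shimada} calculated this subgroup for one model of the elliptic modular surface of level $4$ in residue characteristic $3$. In this paper we calculate it in all residue characteristics, including $2$, and we let the model vary.

\subsection{Elliptic modular surface of level $4$}
We follow the notation of~\cite{Shimada}. Isometries act on lattices from the right. For a $K3$ surface $Z$ over an algebraically closed field, $S_Z$ is the N\'eron--Severi lattice, $\PPP_Z\subset S_Z\otimes\R$ is the open positive cone containing the ample classes, and $N_Z\subset\PPP_Z$ is the subset of nef classes.

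For $p\ne 2$, let $X_p$ be the elliptic $K3$ surface in characteristic $p\ge0$ given by
\[
y^2=x(x-1)\bigl(x-(\sigma+\sigma^{-1})^2/4\bigr).
\]
We abbreviate $S_{X_0},\PPP_{X_0},N_{X_0}$ to $S_0,\PPP_0,N_0$. By Shioda~\cite{Shioda1,Shioda2}, the Picard number of $X_p$ is $22$ if $p\equiv 3\bmod 4$ and $20$ otherwise, and the transcendental lattice of $X_0$ is $T=\intf{4}\oplus\intf{4}$. Hence $X_0$ is the Kummer surface of $E\times E$, where $E$ is the elliptic curve with $j=1728$. The components of the six singular fibers and the sixteen torsion sections form a set $\LLL_{40}$ of $40$ smooth rational curves. The class $h_0:=\frac12\sum_{C\in\LLL_{40}}[C]$ is ample on $X_0$, and its stabilizer $\Aut(X_0,h_0)$ has order $3840$.

The group $\Aut(X_0)$ was found by Keum and Kondo~\cite{KK}. In the form given in~\cite{Shimada}, it is generated by $\Aut(X_0,h_0)$ and four double-plane involutions
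\[
g_{80},\quad g_{112},\quad g_{296},\quad g_{688},
\]
where the index of $g_d$ is $d=\intf{h_0,h_0^{g_d}}$. See Theorem~\ref{thm:KK} for details.

\subsection{Models}
Fix a prime $p$. Let $R$ be a complete discrete valuation ring with fraction field $K$ of characteristic $0$ and algebraically closed residue field $k$ of characteristic $p$. (By faithfully flat descent, completing the base and enlarging the residue field do not affect whether an automorphism extends.) We freely replace $K$ by a finite extension inside an algebraic closure $\bar K$.

\begin{definition}
A \emph{model} of a $K3$ surface $X$ over $\bar K$ is a smooth proper algebraic space $\XXX$ over a finite extension of $R$, together with a \emph{marking} $\XXX\otimes\bar K\cong X$. Two models are \emph{isomorphic} if they become isomorphic over a finite extension, and \emph{equivalent} if the isomorphism can be chosen to respect the markings. We write $\Aut(\XXX)\subset\Aut(X)$ for the group of automorphisms that extend to $\XXX$ over some finite extension.

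A model is \emph{almost projective} if the classes in $S_X$ whose specializations are nef span $S_X\otimes\R$.
\end{definition}

Projective models are almost projective. The group $\Aut(\XXX)$ is the one denoted by $\Aut(\overline{\XXX/R})$ in~\cite{Shimada}.

For odd $p$, a model $\XXX_p$ of $X_0$ with special fiber $X_p$ is constructed in \cite[Section 2.5]{Shimada}. On it, the curves in $\LLL_{40}$ specialize to smooth rational curves. The main theorems of~\cite{Shimada} say that $\Aut(\XXX_3)$ is generated by $\Aut(X_0,h_0)$, $g_{112}$ and $g_{688}$, and is isomorphic to the stabilizer of $S_0$ in $\Aut(X_3)$. It is left open there whether the result depends on the model.

\subsection{Main results}

\begin{theorem}\label{thm:odd}
Let $p$ be an odd prime.

{\rm(1)} The model $\XXX_p$ is projective, and every almost projective model of $X_0$ is isomorphic to $\XXX_p$.

{\rm(2)} If $p\ne3,7$, then $\Aut(\XXX_p)=\Aut(X_0)$. At the remaining primes,
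\begin{align*}
\Aut(\XXX_3)&=\langle\,\Aut(X_0,h_0),\ g_{112},\ g_{688}\,\rangle,\\
\Aut(\XXX_7)&=\langle\,\Aut(X_0,h_0),\ g_{80},\ g_{112},\ g_{296}\,\rangle.
\end{align*}
Each of these two groups has infinite index in $\Aut(X_0)$, and contains none of the $g_d$ omitted from its list.

{\rm(3)} Restriction to the special fiber is an isomorphism from $\Aut(\XXX_p)$ to the group of automorphisms of $X_p$ that preserve the sublattice $S_0\subset S_{X_p}$.
\end{theorem}

\begin{corollary}\label{cor:global}
The automorphisms of $X_0$ that extend to $\XXX_p$ for all odd $p$ form the group generated by $\Aut(X_0,h_0)$ and $g_{112}$.
\end{corollary}

At the prime $2$, no automorphism of infinite order extends to any model.

\begin{theorem}\label{thm:two}
Let $p=2$. Then $X_0$ has models, none of which is projective. For every model $\XXX$, the group $\Aut(\XXX)$ acts symplectically on $X_0$ and is isomorphic to a subgroup of $\Alt_5$ or of $\Sym_4$. Both $\Alt_5$ and $\Sym_4$ occur as $\Aut(\XXX)$.
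\end{theorem}

We write $\Cyc_n$ and $\Dih_n$ for the cyclic and the dihedral group of order $n$.

\begin{theorem}\label{thm:count}
Let $p=2$. Up to isomorphism, $X_0$ has exactly $9576$ almost projective models. Their automorphism groups are as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccccc}
\Aut(\XXX)&1&\Cyc_2&\Cyc_3&\Cyc_2^2&\Sym_3&\Dih_{10}&\Alt_4&\Alt_5\\ \hline
\textrm{number of models}&8080&1236&24&160&40&4&24&8
\end{array}
\]
\end{theorem}

For $p\equiv3\bmod4$ we do not list the groups of the non-projective models; Proposition~\ref{prop:models} describes them only as stabilizers of chambers.

We rely on the theory of flops of Liedtke--Matsumoto~\cite{LM} and Chiarellotto--Lazda--Liedtke~\cite{CLL}. It was applied by Matsumoto~\cite{Mat1} and Zhao~\cite{Zhao} to the question of whether a given group extends to some model. The existence of a model at $p=2$ is a special case of a theorem of Matsumoto~\cite{Mat2}; we construct one directly, because we need its N\'eron--Severi lattice. The only machine computation on which we depend is the known description of $\Aut(X_0)$, and it is used only for odd $p$. In particular, we recover Shimada's theorems without using generators of $\Aut(X_3)$.

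\subsection{Plan of the paper}
In Section~\ref{sec:models}, we attach a chamber to each model of a $K3$ surface. In Section~\ref{sec:lattices}, we calculate the embedding of $S_0$ into the N\'eron--Severi lattice of the special fiber for every $p$. Theorem~\ref{thm:odd} is proved in Section~\ref{sec:odd}. The case $p=2$ is governed by the odd unimodular hyperbolic lattice of rank $20$, which we describe in Section~\ref{sec:Petersen} by means of the Petersen graph. Theorems~\ref{thm:two} and~\ref{thm:count} are proved in Section~\ref{sec:two}.

\section{Models and chambers}\label{sec:models}

\subsection{Chambers}
For a lattice $L$, we denote by $L^\vee$ its dual, by $A(L)=L^\vee/L$ its discriminant group, and by $L(m)$ the lattice with the form multiplied by $m$. We call $x^2:=\intf{x,x}$ the \emph{norm} of $x$. A \emph{root} is a vector of $L$ of norm $-2$. The set of roots is $\Roots(L)$, and $W(L)$ is the group generated by the reflections in the roots.

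Let $L$ be hyperbolic with positive cone $\PPP$, and let $\OG^+(L)$ be the group of isometries preserving $\PPP$. Let $\VVV\subset L\otimes\Q$ be a set of vectors of negative norm whose orthogonal hyperplanes $(v)^\perp$ are locally finite in $\PPP$. These hyperplanes cut $\PPP$ into open regions, whose closures in $\PPP$ are the \emph{$\VVV$-chambers}. The group $W(L)$ acts simply transitively on the $\Roots(L)$-chambers. For a $K3$ surface $Z$, the cone $N_Z$ is an $\Roots(S_Z)$-chamber.

\subsection{The chamber of a model}
Let $X$ be a $K3$ surface over $\bar K$ that has a model. The group $\Aut(X)$ acts on the equivalence classes of models by changing the marking. The orbits are the isomorphism classes, and the stabilizer of $\XXX$ is $\Aut(\XXX)$. We use the following results, which hold for all $p$.

\begin{theorem}[{\cite[Section 4]{LM}, \cite[Corollary 7.7]{CLL}}]\label{thm:flops}
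{\rm(1)} The birational map between two models given by their markings is an isomorphism outside finitely many curves in the special fibers.

{\rm(2)} Let $h\in S_X$ be ample. There is a model on whose special fiber $Z$ the specialization of $h$ is nef. The equivalence classes of such models form a torsor under the finite group generated by the reflections in the smooth rational curves on $Z$ orthogonal to $h$.
\end{theorem}

Fix a prime $\ell\ne p$. A model $\XXX$ with special fiber $Z$ gives an isometry
\[
c_{\XXX}\colon H^2(Z,\Z_\ell(1))\xrightarrow{\ \sim\ }H^2(X,\Z_\ell(1)).
\]
The lattice $\tilde S:=c_\XXX(S_Z)$ contains $S_X$, and this inclusion is the specialization map. Let $N(\XXX)\subset\tilde S\otimes\R$ be the image of $N_Z$. It is an $\Roots(\tilde S)$-chamber in the positive cone that contains $\PPP_X$.

\begin{proposition}\label{prop:models}
{\rm(1)} The subgroup $\tilde S$ of $H^2(X,\Z_\ell(1))$ does not depend on $\XXX$. In particular, $\Aut(X)$ acts on $\tilde S$.

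{\rm(2)} Two models $\XXX,\XXX'$ are equivalent if and only if $N(\XXX)=N(\XXX')$. In particular, $\Aut(\XXX)$ is the stabilizer of $N(\XXX)$ in $\Aut(X)$.

{\rm(3)} Every $\Roots(\tilde S)$-chamber containing an ample class of $X$ is of the form $N(\XXX)$.

{\rm(4)} We have $N(\XXX)\cap\PPP_X\subset N_X$. The model $\XXX$ is almost projective if and only if $N(\XXX)$ contains a non-empty open subset of $\PPP_X$. It is projective if and only if the interior of $N(\XXX)$ meets $\PPP_X$.
\end{proposition}

\begin{proof}
For (1) and (2) we specialize a graph, as in \cite{MM} and \cite{BR}. Let $\Gamma\subset\XXX\times\XXX'$ be the closure of the diagonal of $X$. By Theorem~\ref{thm:flops}(1), the special fiber of $\Gamma$ contains with multiplicity one the graph of a birational map $\varphi\colon Z\to Z'$, and no other component dominates $Z$ or $Z'$. The map $\varphi$ is an isomorphism, since $Z$ and $Z'$ are $K3$ surfaces. The other components are products of curves $C_j\times C_j'$, with multiplicities $m_j>0$. Since cycle classes are compatible with specialization,
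\[
c_{\XXX'}^{-1}(c_\XXX(x))=\varphi_*x+\sum_j m_j\intf{x,C_j}[C_j'].
\]
This isometry maps $S_Z$ into $S_{Z'}$, and (1) follows by symmetry.

Suppose that $N(\XXX)=N(\XXX')$. If $a\in S_Z$ is ample, then so is its image $a'\in S_{Z'}$, and
\[
0=a'^2-(\varphi_*a)^2=\sum_j m_j\intf{a,C_j}\intf{C_j',\,a'+\varphi_*a}.
\]
Every term is positive, so the sum is empty. Hence both projections of $\Gamma$ are finite and birational. They are isomorphisms because the models are normal. This proves (2), the converse being clear.

The chambers containing an ample class $h$ of $X$ form a torsor under the finite group in Theorem~\ref{thm:flops}(2). By (2), the models in that statement inject into this set of chambers. The two sets have the same cardinality, which proves (3).

Effective divisors specialize to effective divisors, which gives the inclusion in (4). The second assertion is a restatement of the definition. The third holds because line bundles on the generic fiber extend to $\XXX$, and a line bundle on $\XXX$ is relatively ample if and only if it is ample on $Z$.
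\end{proof}

\section{The lattices $S_0$ and $S_p$}\label{sec:lattices}

From now on $X=X_0$. We write $S_p$ for the lattice $\tilde S$ in residue characteristic $p$, and $Q$ for the orthogonal complement of $S_0$ in $S_p$.

\subsection{The lattice $S_0$}\label{subsec:S0}
Since $T=\intf4\oplus\intf4$, the group $A(S_0)\cong(\Z/4\Z)^2$ has a basis $\alpha,\beta$ in which the discriminant form is
\begin{equation}\label{eq:q}
q(a\alpha+b\beta)=-(a^2+b^2)/4\ \bmod 2\Z.
\end{equation}
There are eight such bases, namely $(\pm\alpha,\pm\beta)$ and $(\pm\beta,\pm\alpha)$. The Hodge isometries of $T$ are its four rotations. They are all induced by automorphisms of $E\times E$, and they act faithfully on $A(T)$. By the Torelli theorem,
\begin{equation}\label{eq:Torelli}
\Aut(X_0)=\{\,g\in\OG^+(S_0)\mid N_0^g=N_0,\ \ \det(g|A(S_0))=1\in\Z/4\Z\,\}.
\end{equation}
The subgroup $\Aut_s(X_0)$ of symplectic automorphisms has index $4$, and consists of the automorphisms that are trivial on $A(S_0)$.

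We put
\[
\VVV_n:=\{\,v\in S_0^\vee\mid v^2=-n/4\,\}.
\]
By~\eqref{eq:q}, every $v\in S_0^\vee$ with $-2<v^2<0$ lies in $\VVV_n$ for some $n\in\{1,2,4,5\}$.

\subsection{Odd primes}
The lattices $Q$ at primes not dividing twice the discriminant were studied for all singular $K3$ surfaces in~\cite{ShimadaRed}. Our case can be settled in a few lines.

\begin{proposition}\label{prop:oddlattice}
If $p\equiv1\bmod4$, then $S_p=S_0$. If $p\equiv3\bmod4$, then $Q\cong\intf{-4p}\oplus\intf{-4p}$, we have $A(S_p)=\frac1pQ/Q$, and $S_p/(S_0\oplus Q)$ is the graph of an anti-isometry $A(S_0)\cong\frac14Q/Q$.
\end{proposition}

\begin{proof}
For $\ell\ne p$, the Kummer sequence shows that $S_0\otimes\Z_\ell$ and $S_p\otimes\Z_\ell$ are primitive in $H^2(X_0,\Z_\ell(1))$. Moreover $S_0\otimes\Z_p$ is unimodular. Hence $S_0$ is primitive in $S_p$, which settles the case $p\equiv1\bmod4$.

Let $p\equiv3\bmod4$. Then $S_p$ has rank $22$, so $S_p\otimes\Z_\ell$ is unimodular and $Q\otimes\Z_\ell\cong T\otimes\Z_\ell$ for all $\ell\ne p$. At $p$ we have $S_p\otimes\Z_p=(S_0\oplus Q)\otimes\Z_p$. By Artin~\cite{Artin1}, $A(S_p)$ is an $\F_p$-vector space of positive even dimension. Since $Q$ has rank $2$, we get $A(S_p)=\frac1pQ/Q$. Thus the form of $Q$ is $4p$ times a negative-definite unimodular binary form. The last assertion follows from the unimodularity of $S_p\otimes\Z_2$.
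\end{proof}

Put $J(3):=\{2,5\}$, $J(7):=\{1\}$, and $J(p):=\emptyset$ for the other odd primes.

\begin{corollary}\label{cor:oddroots}
Let $p$ be odd. Then $Q$ contains no roots. The vectors of negative norm among the orthogonal projections of roots of $S_p$ to $S_0\otimes\Q$ form the set $\Roots(S_0)\cup\bigcup_{n\in J(p)}\VVV_n$.
\end{corollary}

\begin{proof}
We may assume $p\equiv 3\bmod 4$. The first assertion is clear. Write a root of $S_p$ as $v+w$, where $v\in S_0^\vee$ and $w=(a/4,b/4)\in\frac14Q$ in an orthogonal basis of $Q$. Then
\[
v^2=-2+p(a^2+b^2)/4.
\]
If $w=0$, then $v\in\Roots(S_0)$. If $w\ne0$ and $v^2<0$, then $(p,a^2+b^2)$ is $(3,1)$, $(3,2)$ or $(7,1)$, and $v$ lies in $\VVV_5$, $\VVV_2$ or $\VVV_1$, respectively.

Conversely, let $(p,m)$ be one of these three pairs, and let $v\in S_0^\vee$ have norm $-2+pm/4$. There is $w=(a/4,b/4)$ with $a,b\in\{0,\pm1,2\}$ and $v+w\in S_p$. Since $S_p$ is even, $a^2+b^2\equiv m\bmod8$. Hence $a^2+b^2=m$, and $v+w$ is a root.
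\end{proof}

\begin{remark}
The same argument applies to any singular $K3$ surface $X$ that has a model, provided that $p>d:=|A(S_X)|$. Either $\tilde S=S_X$, or the orthogonal complement of $S_X$ in $\tilde S$ is $Q'(-p)$, where $Q'$ is an even positive-definite binary lattice of discriminant $d$. In the latter case $\tilde S$ projects into $Q'^\vee$, whose non-zero vectors have $Q'$-norm at least $2/d$. Since $2p/d>2$, only the roots of $S_X$ have hyperplanes meeting $\PPP_X$. By Proposition~\ref{prop:models}, $X$ has a unique projective model, and all of $\Aut(X)$ extends to it.
\end{remark}

\subsection{The prime $2$}\label{subsec:model2}
Let $p=2$, and normalize the valuation so that $2$ has valuation $1$. Let $c$ be a root of
\[
27c^2-18c+2=0.
\]
It has valuation $1/2$. We assume $\sqrt c\in R$, and put $\phi(x):=x^2+x$. Let $\YYY$ be the double cover of $\P^1_R\times\P^1_R$ defined in the total space of $\mathcal O(2,2)$ by
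\begin{equation}\label{eq:Y}
z^2+\frac{2}{\sqrt c}\,\phi(x)\phi(y)\,z=x\,\phi(y)^2+y\,\phi(x)^2+c\,xy.
\end{equation}
Equations of this shape arise in Matsumoto's construction~\cite{Mat2}. Their special fibers are related to the inseparable Kummer surfaces of Schr\"oer~\cite{Schroer}.

\begin{lemma}\label{lem:Y}
The geometric generic fiber of $\YYY$ is $(E\times E)/\{\pm1\}$. The special fiber has exactly five singular points, all of type $D_4$, lying over the four points of $\{0,1\}^2$ and over $(\infty,\infty)$. No node of the generic fiber specializes to the point over $(\infty,\infty)$.
\end{lemma}

\begin{proof}
Put $f(x):=\phi(x)^2+cx$. Over $K$, equation~\eqref{eq:Y} is equivalent to
\[
\bigl(\sqrt c\,z+\phi(x)\phi(y)\bigr)^2=f(x)f(y).
\]
We have $t^4f(1/t)=ct^3+t^2+2t+1$. By the choice of $c$, the substitution $t=s-1/(3c)$ turns this cubic into $cs^3+(2-1/(3c))s$. Hence $w^2=f(x)$ is an elliptic curve with $j=1728$, and the first assertion follows. The nodes lie over $f(x)=f(y)=0$. The roots of $f$ are integral and reduce to $0$ and $1$, which gives the last assertion.

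The special fiber is $z^2=x\phi(y)^2+y\phi(x)^2$. The partial derivatives of the right side are $\phi(y)^2$ and $\phi(x)^2$, so the singular points in this chart lie over $\{0,1\}^2$. Translation by such a point changes the right side by a square, which can be absorbed into $z$. At the origin, the right side has leading form $xy(x+y)$.

With $s=1/x$, the right side becomes $s^3\phi(y)^2+y(1+s)^2$, whose derivative with respect to $y$ is $1$ along $s=0$. The chart with $t=1/y$ is symmetric. At $(\infty,\infty)$, the right side is $s^3(1+t)^2+t^3(1+s)^2$, with leading form $s^3+t^3$.

At each of the five points the leading form is therefore a cubic with distinct linear factors. One blow-up produces three singular points of type $A_1$ on the exceptional line, so the singularity is of type $D_4$.
\end{proof}

By Artin~\cite{Artin2} (see also \cite[Section 2]{Mat1}), after a finite extension there is a smooth proper algebraic space $\XXX\to\YYY$ that restricts to the minimal resolution on each fiber. This is a model of $X_0$.

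Let $I\subset S_0^\vee$ be the inverse image of $2A(S_0)$. By~\eqref{eq:q}, it is an odd unimodular lattice of signature $(1,19)$, and it consists of all vectors of $S_0^\vee$ of integral norm.

\begin{proposition}\label{prop:S2}
The lattice $S_2$ is the sublattice of vectors of even norm in the orthogonal sum $I\oplus\Z e_3\oplus\Z e_4$, where $e_3^2=e_4^2=-1$, and $S_0$ is embedded through $I$. In particular, $Q$ is spanned by the two orthogonal roots $e_3\pm e_4$.
\end{proposition}

\begin{proof}
We use the model just constructed. Let $F_1,F_2\in S_0$ be the pull-backs of the two rulings of $\P^1\times\P^1$. They span a plane with $F_i^2=0$ and $\intf{F_1,F_2}=2$, orthogonal to the five $D_4$-lattices of exceptional curves in the special fiber. Hence $S_2$ has rank $22$. Let $\Delta$ be the $D_4$-lattice over $(\infty,\infty)$. It is primitive in $S_2$, because $D_4$ has no proper even overlattice.

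By Lemma~\ref{lem:Y}, the classes of the sixteen exceptional curves $C_1,\dots,C_{16}$ on $X_0$ lie in the sum of the other four $D_4$-lattices, and therefore span this sum over $\Q$. It follows that $\Delta$ is the orthogonal complement of $F_1,F_2,C_1,\dots,C_{16}$ in $S_2$.

On the Kummer surface $X_0$, the orthogonal complement of $C_1,\dots,C_{16}$ is $\mathrm{NS}(E\times E)(2)$. The lattice $\mathrm{NS}(E\times E)$ is the orthogonal sum of the plane spanned by the two factors and $\intf{-2}\oplus\intf{-2}$. Hence
\[
S_0\cap\Delta\cong\intf{-4}\oplus\intf{-4}.
\]
Write $\Delta$ as the even sublattice of the orthogonal sum $\Z e_1\oplus\dots\oplus\Z e_4$ with $e_i^2=-1$. The group $\OG(\Delta)$ is transitive on the $24$ vectors of norm $-4$, and those orthogonal to $2e_1$ are $\pm2e_j$ with $j>1$. So we may assume that $2e_1,2e_2$ is a basis of $S_0\cap\Delta$. Then $e_3$ and $e_4$ are orthogonal to $S_0$.

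The vectors $e_1,e_2$ are the projections of $e_1+e_3,e_2+e_3\in S_2$, so they belong to $S_0^\vee$. None of $e_1,e_2,e_1+e_2$ belongs to $S_0$. Hence $I=S_0+\Z e_1+\Z e_2$, and the even sublattice of $I\oplus\Z e_3\oplus\Z e_4$ is $S_0+\Delta\subset S_2$. Its discriminant group has order $4$, and there is no even unimodular lattice of signature $(1,21)$. Thus $S_0+\Delta=S_2$.
\end{proof}

The special fiber is thus the supersingular $K3$ surface with Artin invariant $1$ studied by Dolgachev and Kondo~\cite{DK}. Unlike at odd primes, $S_0$ is not primitive in $S_2$. The roots of $S_2$ are
\begin{equation}\label{eq:roots2}
\begin{gathered}
r\quad(r\in I,\ r^2=-2),\qquad \pm e_3\pm e_4,\\
v\pm e_3,\ \ v\pm e_4\quad(v\in I,\ v^2=-1).
\end{gathered}
\end{equation}

\section{Proof of Theorem~\ref{thm:odd}}\label{sec:odd}

\subsection{Borcherds' method for $X_0$}
Following Borcherds~\cite{Bor}, Keum and Kondo embed $S_0$ into the even unimodular hyperbolic lattice $L_{26}$ of rank $26$, with orthogonal complement the root lattice $2A_3$. They cut $\PPP_0$ by the set $\VVV$ of vectors of negative norm that are projections of roots of $L_{26}$. We have
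\begin{equation}\label{eq:V}
\VVV=\Roots(S_0)\cup\VVV_1\cup\VVV_2\cup\VVV_4\cup\VVV_5.
\end{equation}
The inclusion $\subset$ is clear. For the converse, note that every class of $A(A_3)$ has a representative of norm $0$, $-3/4$ or $-1$. So, if $v\in S_0^\vee$ and $-2<v^2<0$, there is $w\in(2A_3)^\vee$ with $v+w\in L_{26}$ and $-2\le w^2\le0$. The norm of $v+w$ is even and lies strictly between $-4$ and $0$, so $v+w$ is a root.

\begin{theorem}[{Keum--Kondo~\cite{KK}, in the form of \cite[Section 4.2]{Shimada}}]\label{thm:KK}
There is a $\VVV$-chamber $D_0\subset N_0$ with $h_0$ in its interior, whose stabilizer in $\Aut(X_0)$ is $\Aut(X_0,h_0)$. The \emph{inner-walls} of $D_0$, that is, the walls not orthogonal to a root of $S_0$, form four orbits under $\Aut(X_0,h_0)$. The primitive vectors of $S_0^\vee$ defining the walls in an orbit belong to $\VVV_n$, with $n$ as below. The involution in the last row maps $D_0$ to the adjacent $\VVV$-chamber across a wall in that orbit.
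\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc}
\textrm{size of the orbit}&64&40&160&320\\
n&5&4&2&1\\
\textrm{involution } g^{(n)}&g_{80}&g_{112}&g_{296}&g_{688}
\end{array}
\]
\end{theorem}

For $J\subset\{1,2,5\}$, put $\VVV(J):=\Roots(S_0)\cup\bigcup_{n\in J}\VVV_n$. This set is invariant under $\OG(S_0)$, and is contained in $\VVV$ by~\eqref{eq:V}. Let $N(J)$ be the $\VVV(J)$-chamber containing $D_0$, and let $G(J)$ be its stabilizer in $\Aut(X_0)$.

\begin{lemma}\label{lem:GJ}
{\rm(1)} The group $G(J)$ is generated by $\Aut(X_0,h_0)$ and the $g^{(n)}$ with $n\notin J$. It contains no $g^{(n)}$ with $n\in J$.

{\rm(2)} The group $\Aut(X_0)$ is transitive on the $\VVV(J)$-chambers in $N_0$.

{\rm(3)} If $J$ contains $1$ or $5$, then $G(J)$ has infinite index in $\Aut(X_0)$.
\end{lemma}

\begin{proof}
All norms in $S_0^\vee$ lie in $\frac14\Z$, so the vectors in $\VVV_1$, $\VVV_2$ and $\VVV_5$ are primitive. Hence an inner-wall with invariant $n$ lies in a hyperplane of $\VVV(J)$ if and only if $n\in J$. An automorphism $g$ belongs to $G(J)$ if and only if $D_0^g\subset N(J)$. Thus $g^{(n)}\in G(J)$ if and only if $n\notin J$.

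Let $G\subset G(J)$ be generated by the elements listed in (1). Every $\VVV$-chamber in $N(J)$ adjacent to $D_0$ is a $G$-translate of $D_0$. Any $\VVV$-chamber in the convex set $N(J)$ is joined to $D_0$ by a chain of adjacent $\VVV$-chambers in $N(J)$. By induction on the length of the chain, it is a $G$-translate of $D_0$. Since $G$ contains the stabilizer of $D_0$, we get $G=G(J)$. For $J=\emptyset$, this argument shows that $\Aut(X_0)$ is transitive on the $\VVV$-chambers in $N_0$, and (2) follows.

For (3), let $v\in\VVV_n$ define an inner-wall, where $n\in J\cap\{1,5\}$. A vector of $S_0^\vee$ in the span of the Kummer curves $C_1,\dots,C_{16}$ has coefficients in $\frac12\Z$, and hence norm in $\frac12\Z$. So $v$ has a non-zero component in $\mathrm{NS}(E\times E)\otimes\R$. This is the space of Hermitian matrices $(h_{ij})$ of size $2$, on which $\mathrm{SL}_2(\Z[i])\subset\Aut(E\times E)$ acts by congruence. Boundedness of an orbit under the upper unipotent matrices forces $h_{11}=h_{12}=0$, and under the lower ones it forces $h_{22}=0$. Hence $v$ has an infinite orbit under $\Aut(X_0)$.

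Therefore infinitely many hyperplanes of $\VVV(J)$ meet the interior of $N_0$. Each contains the common wall of two $\VVV(J)$-chambers in $N_0$, so there are infinitely many such chambers. Now (3) follows from (2).
\end{proof}

\subsection{Proof of (1), (2) and Corollary~\ref{cor:global}}
If the projection of a root of $S_p$ to $S_0\otimes\Q$ is non-zero of non-negative norm, then its hyperplane misses $\PPP_0$. So Corollary~\ref{cor:oddroots} says that no root hyperplane of $S_p$ contains $\PPP_0$, and that these hyperplanes cut $\PPP_0$ into the $\VVV(J(p))$-chambers. By Proposition~\ref{prop:models}, almost projective models are projective, and
\[
\XXX\longmapsto N(\XXX)\cap\PPP_0
\]
is an $\Aut(X_0)$-equivariant bijection from their equivalence classes to the $\VVV(J(p))$-chambers in $N_0$.

On the special fiber of $\XXX_p$, the class $2h_0$ is a sum of $40$ irreducible curves, each of which has positive intersection with $h_0$. Hence $h_0\in N(\XXX_p)$. As $h_0$ is interior to $D_0$, it is orthogonal to no root of $S_p$. Thus $\XXX_p$ is projective and corresponds to $N(J(p))$, so that
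\[
\Aut(\XXX_p)=G(J(p)).
\]
Assertions (1) and (2) now follow from Lemma~\ref{lem:GJ}. So does Corollary~\ref{cor:global}, because $G(\{2,5\})\cap G(\{1\})=G(\{1,2,5\})$. \qed

\subsection{Proof of (3)}
Restriction is injective because $\Aut(X_0)$ acts faithfully on $S_0$. Let $f\in\Aut(X_p)$ preserve $S_0$. Then $f$ acts on the orthogonal complement $T_2\cong T\otimes\Z_2$ of $S_0$ in $H^2(X_p,\Z_2(1))$, and there is an equivariant isomorphism $A(S_0)\cong T_2/4T_2$.

We claim that $\det(f|T_2)=1$. Recall that an isometry of a non-degenerate quadratic plane that preserves an isotropic line has determinant $1$.

Suppose that $p\equiv3\bmod4$. Then $f$ preserves the period of $X_p$, which is an isotropic line in $A(S_p)\otimes k$ (Ogus~\cite{Ogus}). By Proposition~\ref{prop:oddlattice}, $\det(f|Q)\equiv1\bmod p$. The claim follows, since $T_2=Q\otimes\Z_2$.

Suppose that $p\equiv1\bmod4$. The Kummer construction over $R$ gives a model of $X_0$, so $X_p$ is the Kummer surface of the square of the reduction of $E$, which is ordinary. If $\pi,\bar\pi$ are the Frobenius eigenvalues of this curve, then those on $T_2$ are $(\pi/\bar\pi)^{\pm1}$, and are not roots of unity. So the eigenlines of every positive power of Frobenius are the two isotropic lines. As the automorphism scheme of a $K3$ surface is \'etale, $f$ is defined over a finite field and commutes with such a power. The claim follows.

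The isometry $f|S_0$ preserves $N(J(p))$, and hence $N_0$. By the claim and~\eqref{eq:Torelli}, it is an element of $G(J(p))=\Aut(\XXX_p)$. Dividing $f$ by the restriction of this element to $X_p$, we may assume that $f$ is trivial on $S_0$. Then $f$ fixes the ample class $h_0$, so it has finite order. It is trivial on $T_2/4T_2$, and therefore on $T_2$ by Minkowski's lemma. The automorphism group of a $K3$ surface acts faithfully on its second $\ell$-adic cohomology \cite[Theorem 1.4]{Keum}. Hence $f=1$. \qed

\section{The lattice $I$ and the Petersen graph}\label{sec:Petersen}

\subsection{Vinberg chambers}
We call a chamber of $\PPP_0$ cut out by all vectors of $I$ of norm $-1$ or $-2$ a \emph{Vinberg chamber}. The reflections $s_v$ in these vectors generate the reflection subgroup of $\OG^+(I)$, which is transitive on the Vinberg chambers.

\begin{theorem}[Vinberg--Kaplinskaja~\cite{VK}, Vinberg~\cite{Vinberg}]\label{thm:VK}
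The stabilizer $\Aut(\Pi)$ in $\OG^+(I)$ of a Vinberg chamber $\Pi$ is isomorphic to $\Sym_5$. Exactly five walls of $\Pi$ are defined by vectors of norm $-1$, and $\Aut(\Pi)$ permutes them transitively.
\end{theorem}

See also \cite{Bor} and \cite[Section 4]{Alexeev}. We will use the following observation twice.

\begin{lemma}\label{lem:one}
If $x\in\PPP_0$ is orthogonal to no root of $I$, then it is orthogonal to at most one pair $\pm v$ of vectors of $I$ of norm $-1$.
\end{lemma}

\begin{proof}
The space $x^\perp$ is negative-definite. Two non-proportional vectors of $I$ of norm $-1$ in it would be orthogonal, and their sum would be a root.
\end{proof}

Let $\Iev$ be the even sublattice of $I$. A vector $\chi\in I$ is \emph{characteristic} if $\intf{\chi,x}\equiv x^2\bmod2$ for all $x\in I$; then $\chi^2\equiv1-19\equiv-2\bmod8$. Let $\Sigma$ be the set of the two classes of $A(\Iev)$ outside $I/\Iev$. They are represented by the halves of the characteristic vectors, and differ by a vector of $I$ of odd norm. Hence two elements of $\Sigma$ pair to $1/2\bmod\Z$ if they are equal, and to $0$ otherwise. If $v\in I$ has norm $-1$, then $s_v$ maps $\chi/2$ to $\chi/2+\intf{\chi,v}v$, and so interchanges the two elements of $\Sigma$.

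\subsection{A description of $I$}
We need the action of $\Aut(\Pi)$ on $I/2I$. We obtain it from the double cover description of Vinberg's $K3$ surface of discriminant $4$; see \cite{Vinberg} and \cite{Sien}.

Let $M$ be the complex quintic del Pezzo surface, with its action of $\Sym_5$. Its ten lines are indexed by the set $V$ of $2$-element subsets of $\{1,\dots,5\}$, and their sum is $-2K_M$. Their dual graph is the Petersen graph, in which disjoint subsets are adjacent. Let $M'\to M$ be the blow-up at the $15$ intersection points. Let $b_\tau$ be the exceptional class over an edge $\tau$, and let $L_\nu$ be the strict transform of the line $\nu\in V$. The $L_\nu$ are disjoint $(-4)$-curves with sum $-2K_{M'}$. We put
\[
P:=\Pic(M')(2),\qquad a_\nu:=\tfrac12L_\nu,\qquad u:=-\tfrac12K_{M'}.
\]
The vectors $a_\nu$ and $u$ pair integrally with $P$. The $a_\nu$ are mutually orthogonal, and
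\[
a_\nu^2=-2,\qquad u^2=-5,\qquad\intf{a_\nu,u}=-1,\qquad\intf{b_\tau,u}=1.
\]
Moreover $\intf{a_\nu,b_\tau}$ is $1$ if $\nu\in\tau$ and $0$ otherwise. For $U\subset V$, put $a_U:=\sum_{\nu\in U}a_\nu$. Then $a_V=2u$.

Let $B$ be the $9$-dimensional $\F_2$-vector space of subsets of $V$ modulo complementation. Its dual $B^*$ is the space of subsets of even cardinality, with pairing $|U\cap U'|\bmod2$. We define an $\Sym_5$-set
\[
\Xi:=\{\,(U,U')\in B\times B^*\mid |U\cap U'|\ \textrm{is even}\,\}.
\]

\begin{lemma}\label{lem:I}
The lattice $I':=P+\sum\Z a_\nu+\Z u$ is isomorphic to $I$, and $I'/P\cong B\oplus\F_2$.
\end{lemma}

\begin{proof}
Suppose that $a_U+\epsilon u\in P$ with $\epsilon\in\{0,1\}$. Pairing with $b_\tau$ shows that $|U\cap\tau|+\epsilon$ is even for every edge $\tau$. The Petersen graph is connected and not bipartite, so $\epsilon=0$ and $U$ is $\emptyset$ or $V$. Thus $I'/P\cong B\oplus\F_2$ has order $2^{10}$. Since $|A(P)|=2^{20}$, the lattice $I'$ is unimodular. It is odd of signature $(1,19)$.
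\end{proof}

We identify $I'$ with $I$ in such a way that the ample classes of $M'$ lie in $\PPP_0$. Then $\Iev=P+\sum\Z a_\nu$. The double cover of $M'$ branched along $\sum L_\nu$ is a $K3$ surface. Pull-back embeds $\Iev$ into its N\'eron--Severi lattice, the $a_\nu$ being the ramification curves. Hence
\begin{equation}\label{eq:ample}
\textrm{an ample class of $M'$ is orthogonal to no root of $I$.}
\end{equation}

\begin{lemma}\label{lem:S5}
The group $\Sym_5=\Aut(M)$ is the stabilizer of a Vinberg chamber $\Pi_0$. The kernel of its action on $\Sigma$ is $\Alt_5$.
\end{lemma}

\begin{proof}
The group $\Alt_5$ is transitive on vertices and on edges. So its fixed subspace $F\subset I\otimes\R$ is spanned by $u$ and $\sum b_\tau$, and is fixed by $\Sym_5$. Choose an ample class $\eta\in F$ so general that every vector of norm $-1$ orthogonal to $\eta$ is orthogonal to $F$. Suppose that $v$ is such a vector. By~\eqref{eq:ample} and Lemma~\ref{lem:one}, the perfect group $\Alt_5$ preserves $\{\pm v\}$, and hence $v\in F$. This is absurd. So $\eta$ is interior to a Vinberg chamber $\Pi_0$, and $\Aut(\Pi_0)=\Sym_5$ by Theorem~\ref{thm:VK}.

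For a pentagon $\gamma$ in the Petersen graph, the sum $\chi_\gamma$ of the $b_\tau$ over its five edges pairs evenly with $P$ and with the $a_\nu$, and oddly with $u$. Thus it is characteristic. The pentagon $\gamma=(12,34,15,23,45)$ and its image $\gamma'=(12,34,25,13,45)$ under the transposition $(1\,2)$ have two common edges. Hence $\intf{\chi_\gamma/2,\chi_{\gamma'}/2}=-1$, and the transposition interchanges the elements of $\Sigma$.
\end{proof}

The norm modulo $4$ is well defined on $I/2I$. We put
\[
\Theta:=\{\,\theta\in I/2I\mid\theta^2\equiv3\bmod4\,\}.
\]

\begin{lemma}\label{lem:mod2}
We have $\Sym_5$-equivariant identifications $I/2I\cong B\oplus B^*\oplus\F_2^2$ and $\Theta\cong\Xi\times\F_2$, where the action on $\F_2$ is trivial.
\end{lemma}

\begin{proof}
Since $a_V\in2I$, the map $(U,\epsilon)\mapsto a_U+\epsilon u$ is an equivariant section of $I/2I\to I/P$. The kernel $P/2I$ is a $10$-dimensional totally isotropic subspace for the non-degenerate bilinear form on $I/2I$, so it is dual to $I/P$. Explicitly, $y\in P/2I$ corresponds to the pair in $B^*\oplus\F_2$ formed by
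\[
U':=\{\,\nu\mid\intf{y,a_\nu}\ \textrm{is odd}\,\}\quad\textrm{and}\quad\intf{y,u}\bmod2.
\]
The vector $\theta=a_U+\epsilon u+y$ has odd norm if and only if $\epsilon=1$. In this case
\[
\theta^2=-5-4|U|+\bigl(y^2+2\intf{y,u}\bigr)+2\intf{y,a_U}.
\]
The term in parentheses is twice the intersection number $y\cdot(y-K_{M'})$ on $M'$, and so is divisible by $4$. Hence $\theta^2\equiv3+2|U\cap U'|\bmod4$.
\end{proof}

\subsection{The orbits of $\Alt_5$ on $\Xi$}
Let $H\subset\Alt_5$ have $n$ orbits on $V$, of which $m$ have odd size. No element of $\Alt_5$ maps a subset of $V$ to its complement, because every element of even order is an involution fixing a vertex. Hence $B^H$ and $(B^*)^H$ consist of unions of orbits, and $\dim B^H=n-1$. If $m=0$, then $\dim(B^*)^H=n$, and the pairing between the two fixed spaces is zero. If $m>0$, then $\dim(B^*)^H=n-1$, and the pairing has rank $m-1$. Therefore
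\begin{equation}\label{eq:fixed}
|\Xi^H|=\begin{cases}2^{2n-1}&\textrm{if $m=0$},\\ 2^{2n-3}(1+2^{1-m})&\textrm{if $m>0$}.\end{cases}
\end{equation}

The group $\Alt_5$ has nine conjugacy classes of subgroups, and they are determined by their orders. Let $x_j$ be the number of $\Alt_5$-orbits on $\Xi$ with stabilizer of order $j$. In Table~\ref{table:marks}, the third column is given by~\eqref{eq:fixed}. The fourth counts the same fixed points orbit by orbit; its coefficients form the table of marks of $\Alt_5$. Solving this triangular system from the bottom gives the last column.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|r|l|l}
H&\textrm{orbits on }V&|\Xi^H|&\textrm{count by orbits}&x_{|H|}\\ \hline
1&1^{10}&131328&\sum_j(60/j)\,x_j&2020\\
\Cyc_2&1^2\,2^4&768&2x_2+3x_4+2x_6+2x_{10}+x_{12}+x_{60}&309\\
\Cyc_3&1\ 3^3&36&2x_3+x_6+2x_{12}+x_{60}&6\\
\Cyc_2^2&2^3\,4&128&3x_4+x_{12}+x_{60}&40\\
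\Cyc_5&5^2&3&2x_5+x_{10}+x_{60}&0\\
\Sym_3&1\ 3\ 6&12&x_6+x_{60}&10\\
\Dih_{10}&5^2&3&x_{10}+x_{60}&1\\
\Alt_4&4\ 6&8&x_{12}+x_{60}&6\\
\Alt_5&10&2&x_{60}&2
\end{array}
\]
\caption{The $2394$ orbits of $\Alt_5$ on $\Xi$}\label{table:marks}
\end{table}

\subsection{All embeddings of $S_0$ into $I$}
Let $\Omega$ be the set of triples $(\Lambda,\alpha',\beta')$, where $\Lambda\subset I$ is an even sublattice with $A(\Lambda)\cong(\Z/4\Z)^2$, and $\alpha',\beta'$ is a basis of $A(\Lambda)$ satisfying~\eqref{eq:q}. For such a triple we have $I/\Lambda=2A(\Lambda)$, and $\Iev/\Lambda$ is generated by $2\alpha'+2\beta'$.

By Nikulin~\cite[Theorem 1.14.2]{Nikulin}, an even indefinite lattice whose rank exceeds the number of generators of its discriminant group by at least $2$ is unique in its genus, and its isometry group surjects onto that of the discriminant form. Hence there is an isometry $S_0\to\Lambda$ taking $(\alpha,\beta)$ to $(\alpha',\beta')$, and it extends to $I$. We can make it preserve $\PPP_0$ by changing the sign on the unimodular plane in $S_0$ spanned by a fiber and a section. Thus $\OG^+(I)$ is transitive on $\Omega$. By Section~\ref{subsec:S0}, the stabilizer of $(S_0,\alpha,\beta)$ is
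\begin{equation}\label{eq:stab}
W(S_0)\rtimes\Aut_s(X_0).
\end{equation}

\begin{lemma}\label{lem:Omega}
The map $\Omega\to\Theta\times\Sigma$ given by
\[
(\Lambda,\alpha',\beta')\longmapsto(2\alpha'\bmod2I,\ \ \alpha'+\beta'\bmod\Iev),
\]
where $\alpha',\beta'$ are lifted to $\Lambda^\vee$, is $\OG^+(I)$-equivariant and surjective. Its fibers are the pairs $\{(\Lambda,\alpha',\beta'),(\Lambda,-\alpha',-\beta')\}$. If $g\in\OG^+(I)$ is trivial on $\Sigma$ and fixes a vector of $I$ representing $\theta\in\Theta$, then $g$ fixes every triple over $\theta$.
\end{lemma}

\begin{proof}
The map is well defined by~\eqref{eq:q}, and is clearly equivariant. The class $\theta=2\alpha'$ determines $\Lambda$, because
\begin{equation}\label{eq:Lambda}
\Lambda=\{\,x\in\Iev\mid\intf{x,\theta}\ \textrm{is even}\,\}.
\end{equation}
Of the eight bases of $A(\Lambda)$, the four bases $(\pm\alpha',\pm\beta')$ give the same $\theta$. Changing one sign changes the image in $\Sigma$, and changing both does not. This describes the fibers. It also reduces surjectivity to finding one triple over each element of $\Theta$.

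Let $\theta\in I$ satisfy $\theta^2\equiv3\bmod4$. It is neither characteristic nor divisible by $2$, so~\eqref{eq:Lambda} defines a sublattice $\Lambda$ of index $4$ in $I$. There is $y\in I$ with $y^2+\intf{y,\theta}$ odd. Replacing $\theta$ by $\theta+2y$ if necessary, we may assume $\theta^2\equiv-1\bmod8$. Choose a characteristic vector $\chi$, with its sign such that $\intf{\chi,\theta}\equiv-1\bmod4$. Then
\[
(\chi-\theta)^2\equiv-1\bmod8,\qquad\intf{\theta,\chi-\theta}\equiv0\bmod4.
\]
Hence $\alpha'=\theta/2$ and $\beta'=(\chi-\theta)/2$ satisfy~\eqref{eq:q}. Their pairings show that they generate a group mapping onto $(\Z/4\Z)^2$. Since $|A(\Lambda)|=16$, they form a basis.

Finally, an element $g$ as in the last assertion acts on $A(\Lambda)$ by $\pm1$. It fixes half of a representative of $\theta$, which has order $4$ in $A(\Lambda)$. So the sign is $+$.
\end{proof}

\begin{proposition}\label{prop:orbits}
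There is a four-to-one map from the $\Sym_5$-orbits on $\Omega$ onto the $\Alt_5$-orbits on $\Xi$ that preserves the isomorphism class of the stabilizer.
\end{proposition}

\begin{proof}
Fix $s\in\Sigma$, and let $\Omega_s$ be the set of triples over $s$. By Lemma~\ref{lem:S5}, the $\Sym_5$-orbits on $\Omega$ correspond to the $\Alt_5$-orbits on $\Omega_s$, with the same stabilizers. The map $\Omega_s\to\Theta\cong\Xi\times\F_2$ is two-to-one. It remains to show that if $g\in\Alt_5$ fixes $\theta\in\Theta$, then $g$ fixes both points over $\theta$.

This is clear if $g$ has odd order. Otherwise $g$ is an involution. It has three orbits on the five conic classes of $M$, which form a basis of $\Pic(M)\otimes\Q$, and nine orbits on the edges. So the primitive sublattice $I^g$ of fixed vectors has rank $12$. Since $g$ has orbits $1^2\,2^4$ on $V$, Lemma~\ref{lem:mod2} shows that its fixed space in $I/2I$ has dimension $5+5+2=12$. Hence $\theta$ is represented by a vector of $I^g$, and Lemma~\ref{lem:Omega} applies.
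\end{proof}

\section{Proof of Theorems~\ref{thm:two} and~\ref{thm:count}}\label{sec:two}

Let $p=2$. For odd $\ell$, both $Q$ and $T$ span the orthogonal complement of $S_0$ in $H^2(X_0,\Q_\ell(1))$. Hence $\Aut(X_0)$ acts on $Q$ through its rotation group of order $4$, with kernel $\Aut_s(X_0)$. The roots $\pm e_3\pm e_4$ cut $Q\otimes\R$ into four quadrants, and
\begin{equation}\label{eq:quadrants}
\textrm{$\Aut(X_0)/\Aut_s(X_0)$ permutes the quadrants simply transitively.}
\end{equation}
Every $\Roots(S_2)$-chamber projects into exactly one closed quadrant.

\subsection{Proof of Theorem~\ref{thm:count}}
By~\eqref{eq:roots2}, the hyperplanes of the roots of $Q$ contain $\PPP_0$, and the other roots of $S_2$ cut $\PPP_0$ into the Vinberg chambers. So the $\Roots(S_2)$-chambers that contain a non-empty open subset of $\PPP_0$ correspond to the pairs consisting of a Vinberg chamber and a quadrant. By Proposition~\ref{prop:models}, the equivalence classes of almost projective models correspond to those pairs whose Vinberg chamber lies in $N_0$.

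We obtain bijections between the following sets, under which $\Aut(\XXX)$ is isomorphic to the stabilizer of a point of the corresponding orbit:
\begin{itemize}
\item the isomorphism classes of almost projective models $\XXX$;
\item the $\Aut_s(X_0)$-orbits of Vinberg chambers in $N_0$, by~\eqref{eq:quadrants};
\item the orbits of the group~\eqref{eq:stab} on all Vinberg chambers, since $W(S_0)$ is simply transitive on the $\Roots(S_0)$-chambers;
\item the $\OG^+(I)$-orbits on the product of $\Omega$ and the set of Vinberg chambers, since $\OG^+(I)$ is transitive on $\Omega$;
\item the orbits of $\Aut(\Pi_0)=\Sym_5$ on $\Omega$, since $\OG^+(I)$ is transitive on the Vinberg chambers.
\end{itemize}
By Proposition~\ref{prop:orbits}, the numbers of models are four times the numbers in the last column of Table~\ref{table:marks}. \qed

\subsection{Proof of Theorem~\ref{thm:two}}
A model was constructed in Section~\ref{subsec:model2}. Since $\PPP_0$ is orthogonal to the root $e_3+e_4$, no model is projective by Proposition~\ref{prop:models}(4). Let $\XXX$ be an arbitrary model, and put $G:=\Aut(\XXX)$. As $G$ preserves a quadrant, it is symplectic by~\eqref{eq:quadrants}. It is therefore trivial on $Q$, on $A(S_0)$, and on $\Sigma$.

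First we show that $G$ is finite. Choose an interior point $x=x_0+t$ of $N(\XXX)$, where $t\in Q\otimes\R$ and $x_0\in\PPP_0$ is interior to a Vinberg chamber $\Pi$. For $g\in G$, every root of $S_2$ has the same sign on $x$ and on $x^g=x_0^g+t$. Suppose that $v\in I$ has norm $-1$ or $-2$ and satisfies
\[
\intf{x_0,v}>0>\intf{x_0^g,v}.
\]
Then $v$ is not a root, so $v^2=-1$. Choose $e=\pm e_3$ with $\intf{t,e}\le0$. The root $v+e$ is negative on $x^g$, and hence on $x$. Therefore
\[
0<\intf{x_0,v}<|\intf{t,e_3}|.
\]
This condition does not involve $g$, and only finitely many $v\in I$ of norm $-1$ satisfy it. A Vinberg chamber is determined by the hyperplanes that separate it from $\Pi$. So the $G$-orbit of $\Pi$ is finite, and $G$ is finite by Theorem~\ref{thm:VK}.

By averaging, we now choose an interior point $x=x_0+t$ of $N(\XXX)$ fixed by $G$. Then $x_0$ is fixed by $G$ and is orthogonal to no root of $I$. If $x_0$ is interior to a Vinberg chamber, then $G$ embeds into $\Alt_5$ by Lemma~\ref{lem:S5}. Otherwise, by Lemma~\ref{lem:one}, $x_0$ lies in exactly two Vinberg chambers $\Pi$ and $\Pi^{s_v}$, where $v^2=-1$. Then $G\subset\langle s_v\rangle\times H$, where $H$ is the stabilizer of $v$ in $\Aut(\Pi)$. By Theorem~\ref{thm:VK}, $H$ has index $5$ in $\Sym_5$, so $H\cong\Sym_4$. The reflection $s_v$ is non-trivial on $\Sigma$, and hence is not in $G$. Thus $G$ embeds into $\Sym_4$.

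The group $\Alt_5$ occurs by Theorem~\ref{thm:count}. It remains to realize $\Sym_4$. Write $M$ as the blow-up of $\P^2$ at the four points $(\pm1:\pm1:1)$, on which $\Sym_4$ acts by signed permutations of the coordinates. The six lines joining these points meet in pairs at the three coordinate points, which are among the $15$ centers of $M'\to M$. Let $b_1,b_2,b_3$ be the exceptional classes over them, and let $l$ be the class of a line of $\P^2$.

The standard Cremona involution $\iota$, which inverts the three coordinates, fixes the four points, preserves each of the six lines, and commutes with $\Sym_4$. Hence it is an automorphism of $M'$. It acts on $I$ as the reflection in
\[
v:=\tfrac12(l-b_1-b_2-b_3)=u+a_U-l+b',
\]
where $U\subset V$ indexes the four exceptional curves of $M\to\P^2$, and $b'$ is the sum of the twelve other classes $b_\tau$. Thus $v\in I$ and $v^2=-1$.

Let $G$ be the kernel of the action of $\Sym_4\times\langle\iota\rangle$ on $\Sigma$. Since $\iota$ is non-trivial on $\Sigma$, we have $G\cong\Sym_4$. This finite group of automorphisms of $M'$ fixes an ample class $\eta\in P$. It also fixes $u$, and $u^2\equiv3\bmod4$. By Lemma~\ref{lem:Omega}, $G$ fixes a point of $\Omega$.

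Transport $G$ and $\eta$ by an element of $\OG^+(I)$, so that this point becomes $(S_0,\alpha,\beta)$, and then by an element of $W(S_0)$, so that $\eta\in N_0$. By~\eqref{eq:ample}, $\eta$ is orthogonal to no root of $I$. Hence $\eta$ is ample on $X_0$, and $G\subset\Aut_s(X_0)$ by~\eqref{eq:stab}. By~\eqref{eq:roots2}, no root of $S_2$ is orthogonal to both $\eta$ and $2e_3+e_4$. So, for small $\epsilon>0$, the $G$-fixed point $\eta+\epsilon(2e_3+e_4)$ is interior to an $\Roots(S_2)$-chamber containing $\eta$. By Proposition~\ref{prop:models}, this chamber is $N(\XXX)$ for a model $\XXX$ with $G\subset\Aut(\XXX)$. Since $\Alt_5$ has no subgroup $\Sym_4$, the bound proved above gives $\Aut(\XXX)\cong\Sym_4$. \qed

\end{document}
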